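\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Linear mixing time and cutoff for biased plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the single-flip dynamics of a monotone surface with a non-zero bias.
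For plane partitions between an arbitrary floor and ceiling we obtain an explicit
spectral gap and determine the order of the mixing time. In particular, a system of
size $M$ mixes in time $O(M)$, as conjectured by Caputo, Martinelli and Toninelli.
For boxes in any dimension, and for any bias, we prove cutoff at a time asymptotic
to a constant multiple of $M$, with window $O(\sqrt M\log M)$. In high dimension
the linear bound is shown to fail for general floors.
\end{abstract}

\maketitle

\section{Introduction, model and results}

A plane partition is a finite pile of unit cubes pushed into the corner of an
octant, so that the heights of the columns are non-increasing in both horizontal
directions. Its boundary is a monotone surface or, after projection, a lozenge
tiling. The flip dynamics adds cubes at rate $p$ and removes them at rate $1-p$,
subject to monotonicity and to the walls of a prescribed region. For $p=1/2$,
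polynomial mixing goes back to \cite{LRS,RT,Wilson}, and the mixing time in a cube
of side $M$ was recently shown to be $M^{2+o(1)}$ \cite{AT}.

This paper concerns the biased case $p<1/2$, in which the surface drifts towards
the floor. Partitions of dimension two correspond to the asymmetric exclusion
process. Their mixing time is linear \cite{BBHM}, and cutoff was established by
Labb\'e and Lacoin \cite{LL}. In dimension three and higher, Greenberg, Randall and
Streib \cite{GPR,GRS} proved a linear bound when the bias exceeds a threshold that
depends on the dimension. For plane partitions with an arbitrary bias, Caputo,
Martinelli and Toninelli \cite{CMT} proved a uniform spectral gap and the bound
$O(M(\log M)^6)$ on the mixing time, and conjectured that the logarithms can be
removed. To our knowledge this has remained the best bound, no comparable bound
for small bias was available in dimension four or more, and cutoff was not known
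for any $p\in(0,1/2)$ in dimension three or more. Linear mixing and cutoff have
lately been proved for certain oriented kinetically constrained models
\cite{Ch,LS}. In those models a site is constrained from one side only, whereas
here it is constrained from both.

We prove the conjecture, for more general floors and ceilings than those of
\cite{CMT}, and we obtain the exact first-order behavior of the mixing time of
boxes in all dimensions. There are three main ingredients. In dimension three, the
dynamics that resamples whole columns satisfies an exact identity, which is a
deformation of the one used by Wilson \cite{Wilson} in the unbiased case. In any
dimension, the ergodicity of the dynamics in an infinite orthant can be upgraded to
a geometric drift inequality. Finally, the heights are concentrated at all times,
and this forces cutoff.

\subsection{The model}
Fix $d\ge2$ and $\alpha>0$, and set $q=e^{-2\alpha}$ and $p=q/(1+q)$. Points of
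$\Z^d$ are called cubes and are ordered coordinatewise. We write $|x|$ for the
$\ell^1$ norm, $B(x,r)$ for the closed $\ell^1$ ball, and
$\langle x\rangle=\sum_ix_i$. Also, $\Z_+=\{0,1,\dots\}$.

A \emph{shape} is a finite non-empty set $P\subset\Z^d$ which is order-convex: if
$x\le y\le z$ and $x,z\in P$, then $y\in P$. Thus $P$ is the region between a
monotone floor and a monotone ceiling. A subset of $P$ is a \emph{lower set} if it
contains every cube of $P$ lying below one of its cubes. Upper sets are defined
symmetrically. The configurations are the lower sets $S$ of $P$, and the
equilibrium measure is
\[
\mu_P(S)=q^{|S|}/Z_P ,
\]
where $Z_P$ is the normalization. Each cube $x\in P$ carries a rate one Poisson
clock. At a ring we try to add $x$ with probability $p$, and otherwise we try to
remove it. The attempt succeeds if the result is a lower set. This is the heat-bath
dynamics of $\mu_P$, and we denote it by $S_t$.

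The results are expressed through two parameters:
\[
N=|P|,\qquad H=1+\max_{x\in P}\rho(x),\qquad\text{where }\
\rho(x)=\max\{|x-y|:y\in P,\ y\le x\}.
\]
We call $\rho(x)$ the \emph{rank} of $x$. The number $H$ is the cardinality of a
longest chain in $P$. A shape is called \emph{admissible} if $d=3$, or if $d$ is
arbitrary and $P$ is a lower set of $\Z_+^d$.

The model of \cite{CMT} consists of $k$ ordered paths of length $n$ between two
paths $\xi\ge\sigma$, and its size is $M=\max(n,k)$. It is the case
$P=Y\times\{0,\dots,k-1\}\subset\Z^3$, where $Y$ is the skew Young diagram enclosed
by $\xi$ and $\sigma$. For this shape $H\le n+k$ and $N\le n^2k$.

\subsection{Results}
Let $\gap$ denote the spectral gap, and let
\[
D(t)=\max_S\|\bbP_S(S_t\in\cdot)-\mu_P\|,\qquad
\tmix(\e)=\inf\{t\ge0:D(t)\le\e\},
\]
where $\|\cdot\|$ is the total variation distance. As in \cite{CMT}, we put
$\tmix=\tmix(1/(2e))$. Unless stated otherwise, $c$ and $C$ denote positive
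constants that depend only on $\alpha$ and $d$ and may change from line to line.

\begin{Theorem}\label{th:gap}
For every $\alpha>0$ and every shape $P\subset\Z^3$,
\[
\gap\ge\Big(1-\frac1{\cosh\alpha}\Big)^2 .
\]
\end{Theorem}

\begin{Theorem}\label{th:mix}
For every $\alpha>0$ and every admissible shape, $\gap\ge c$ and
\[
c\,(H+\log N)\le\tmix\le C\,(H+\log N).
\]
In particular, in the model of \cite{CMT} one has $\tmix\le CM$ uniformly in $\xi$
and $\sigma$.
\end{Theorem}

Our next two results describe how abruptly equilibrium is reached.

\begin{Theorem}\label{th:cut}
For every $\alpha>0$ and $\e\in(0,1/2)$ there is $N_0=N_0(\alpha,d,\e)$ such that,
for every admissible shape with $N\ge N_0$,
\[
\tmix(\e)-\tmix(1-\e)\le C\sqrt{H+\log N}\,\log N .
\]
Hence a sequence of admissible shapes with $N\to\infty$ and
$H/(\log N)^2\to\infty$ exhibits cutoff.
\end{Theorem}

For $a\in(0,\infty)^d$ and real $M>0$, consider the box
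\[
P(M,a)=\{x\in\Z_+^d:\ x_i<Ma_i\text{ for all }i\}.
\]
Here the window in Theorem \ref{th:cut} is $O(\sqrt M\log M)$.

\begin{Theorem}\label{th:lim}
For every $d\ge2$, $\alpha>0$ and $a\in(0,\infty)^d$ there is
$\tau=\tau(\alpha,a)\in(0,\infty)$ such that the dynamics on $P(M,a)$ satisfies
\[
\lim_{M\to\infty}\tmix(\e)/M=\tau\qquad\text{for all }\e\in(0,1).
\]
\end{Theorem}

For $d=2$ one has $\tau=(\sqrt{a_1}+\sqrt{a_2})^2/(1-2p)$ by \cite{LL}. We have no
formula for $\tau$ when $d\ge3$, and we do not claim that the window is optimal.

It is natural to ask whether Theorem \ref{th:mix} holds for all shapes in all
dimensions. It does not.

\begin{Theorem}\label{th:slow}
For every sufficiently large $d$ there exist $\alpha>0$ and shapes
$P_M\subset\Z^d$, with $H=2$ and diameter $O(M)$, such that
$\tmix\ge1/\gap\ge cM^{\lfloor d/4\rfloor}$ for all large $M$.
\end{Theorem}

The behavior of general shapes in the intermediate dimensions $d=4,5,\dots$ is
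left open.

Section \ref{s:prel} collects the tools that are used throughout. Theorems
\ref{th:gap}--\ref{th:slow} are then proved, in this order, in Sections
\ref{s:gap}--\ref{s:slow}.

\section{Preliminaries}\label{s:prel}

\subsection{Monotonicity and conditioning}
Two comparable cubes of an order-convex set are joined by a monotone lattice path
inside the set. Being a lower set is therefore a nearest neighbor constraint. We
couple different dynamics by using the same clocks and coins.

\begin{Lemma}\label{l:mono}
Let $P,P'$ be order-convex, and suppose that $P\cap P'$ is an upper set of $P$ and
a lower set of $P'$. Let $S_t,S'_t$ be the dynamics on $P,P'$. If
$S_0\cap P'\subset S'_0$, then $S_t\cap P'\subset S'_t$ for all $t$.
\end{Lemma}

\begin{proof}
Only rings at cubes $x\in P\cap P'$ matter. Suppose that an attempt to add $x$
leaves it present in $S$. The lower neighbors of $x$ in $P'$ belong to $P$, hence
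to $S$, hence to $S'$. So $x$ is also present in $S'$ afterwards. Suppose next that
an attempt to remove $x$ leaves it absent from $S'$. The upper neighbors of $x$ in
$P$ belong to $P'$ and are not in $S'$, hence not in $S$. So $x$ is also absent
from $S$ afterwards.
\end{proof}

Let $S_t^+$ and $S_t^-$ denote the dynamics started from $P$ and from $\emptyset$.
All other trajectories lie between these two. Together with a standard eigenvalue
bound \cite{LPW}, this gives
\begin{equation}\label{e:coup}
\tfrac12e^{-t\gap}\le D(t)\le\bbP(S_t^+\ne S_t^-).
\end{equation}

Conditioning $\mu_P$ on the state of some cubes forces a lower set of $P$ to be
present and an upper set to be absent. The remaining \emph{free} cubes form an
order-convex set $Q$, on which the conditional law is $\mu_Q$. Comparing the
weights of $S$ and $S\cup\{z\}$ shows that
\begin{equation}\label{e:ext}
\mu_P(z\in S)\ge p\ \text{ if $z$ is minimal in $P$},\qquad
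\mu_P(z\notin S)\ge1-p\ \text{ if $z$ is maximal in $P$}.
\end{equation}

\subsection{Height functions}\label{s:height}
Put $m=d-1$, and let $\Lambda\subset\Z^m$ be the projection of $P$ along $e_d$. The
column of $P$ above $y\in\Lambda$ is an integer interval $[f(y),g(y))$. By
order-convexity, $f(y+e_i)\le f(y)$ and $g(y+e_i)\le g(y)$ whenever
$y,y+e_i\in\Lambda$. A lower set meets each column in an interval
$[f(y),\ell(y))$. In this way lower sets correspond to integer functions $\ell$
such that
\begin{equation}\label{e:valid}
f\le\ell\le g,\qquad \ell(y+e_i)\le\ell(y)\quad\text{whenever }y,y+e_i\in\Lambda .
\end{equation}
The same Markov chain is obtained by giving a rate one clock to each column. At a
ring at $y$ we apply, with probabilities $p$ and $1-p$ respectively,
\begin{equation}\label{e:rule}
\begin{split}
\ell(y)&\leftarrow\min\{\ell(y)+1,\ g(y),\ \ell(y-e_1),\dots,\ell(y-e_m)\},\\
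\ell(y)&\leftarrow\max\{\ell(y)-1,\ f(y),\ \ell(y+e_1),\dots,\ell(y+e_m)\}.
\end{split}
\end{equation}
Columns outside $\Lambda$ are omitted from these formulas. Of course, any
coordinate direction can play the role of $e_d$.

More generally, a \emph{height process} is the evolution \eqref{e:rule} on an
arbitrary set $\Lambda\subset\Z^m$, with $f,g$ possibly infinite, started from a
deterministic integer function satisfying \eqref{e:valid}. Both maps in
\eqref{e:rule} preserve the order and do not increase the supremum distance between
two height functions.

A height moves by at most one at each ring of its clock. So its displacement up to
time $t$ has $L^2$ norm at most $t+1$. By Cauchy--Schwarz, an event of probability
$\e$ contributes at most $(t+1)\sqrt\e$ to the expected displacement. We use this
to discard unlikely events.

\subsection{Finite speed of propagation and concentration}
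A Poisson variable of mean $s$ exceeds $r$ with probability at most $e^{2s-r}$.

The following standard fact holds for both constructions of the dynamics. Suppose
that we delete all sites outside $B(x,r)$, together with the constraints they
impose. If $r\ge15dt$, then
\begin{equation}\label{e:speed}
\bbP(\text{the deletion changes the state of $x$ at time $t$})\le e^{-r}.
\end{equation}
Indeed, a change requires a self-avoiding path of $k=\lfloor r\rfloor+1$ sites,
ending at $x$, whose clocks ring in order before time $t$. This has probability at
most $(2dt)^k/k!\le e^{-k}$. In particular, for a deterministic initial state,
\begin{equation}\label{e:dyncov}
|\cov(\one_{x\in S_t},\one_{z\in S_t})|\le4e^{-r}\qquad
\text{if }|x-z|>2r\text{ and }r\ge15dt .
\end{equation}

\begin{Lemma}\label{l:conc}
There is $A=A(d)$ such that, for every height process, every column $y$, every
$n\ge3$ and every $t\le n$,
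\[
\bbP\big(|\ell_t(y)-\bbE\ell_t(y)|>A\sqrt{t+\log n}\,\log n\big)\le n^{-d-2}.
\]
\end{Lemma}

The proof is a martingale argument over time slices. For arguments of this type in
related models, see \cite{Cha,LS}.

\begin{proof}
Delete the columns outside $B(y,15dn)$. Cut $[0,t]$ into $j\le1+t/\log n$ intervals
of length at most $\log n$. In each interval, keep only the first
$K=\lceil A_1\log n\rceil$ rings of each clock. Let $X$ be the resulting height of
$y$ at time $t$. If $A_1=A_1(d)$ is large, then \eqref{e:speed} and the Poisson
tail bound give $\bbP(X\ne\ell_t(y))\le\frac12n^{-d-2}$. Consequently
$|\bbE X-\bbE\ell_t(y)|\le2$.

The variable $X$ is a function of $j$ independent inputs, namely the rings and
coins of the $j$ intervals. Changing one input changes the heights at the end of
that interval by at most $2K$ in the supremum norm. Later updates do not increase
this distance. The bounded differences inequality \cite{McD} therefore gives
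\[
\bbP(|X-\bbE X|>u)\le2\exp\big(-u^2/(2jK^2)\big).
\]
Since $jK^2\le(A_1+1)^2(t+\log n)\log n$, the claim follows.
\end{proof}

\subsection{Comparison with the orthant}
Let $Z_d(q)=\sum_Sq^{|S|}$, where the sum runs over the finite lower sets of
$\Z_+^d$. It is known that $Z_d(q)<\infty$ for all $q<1$ \cite{BPA}, and here is a
short induction on $d$. Every cube of a lower set of volume $v$ has a coordinate
smaller than $r=\lfloor v^{1/d}\rfloor$. The set is thus determined by $dr$ slices,
which are lower sets of $\Z_+^{d-1}$ of total volume at most $dv$. The number of
lower sets of volume $v$ is then at most $s^{-dv}Z_{d-1}(s)^{dr}$ for every
$s\in(0,1)$, and hence it is $e^{o(v)}$.

Put $\pi(S)=q^{|S|}/Z_d(q)$. The dynamics on finite lower sets of $\Z_+^d$ will be
called the \emph{orthant chain}. It does not explode, since its total jump rate is
$O(1+|S|)$. It is irreducible and reversible for $\pi$, so it converges to $\pi$
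from every initial state. Since $x\in S$ implies $|S|>|x|$, we have
\[
\pi(x\in S)\le C_0e^{-\alpha|x|},\qquad C_0:=Z_d(\sqrt q).
\]

\begin{Lemma}\label{l:orth}
Let $P$ be a shape or $\Z_+^d$, and let $y\le x$ be cubes of $P$.
\begin{enumerate}
\item[(a)] If $y\notin S_0$, then $\bbP(x\in S_t)\le C_0e^{-\alpha|x-y|}$ for all
$t$.
\item[(b)] If $y+Le_i\notin S_0$ for all $i$, then
$\bbP(x\in S_t)\le C_0e^{-\alpha|x-y|}+\e_L(t)$. Here $\e_L(t)$ does not depend on
$P,S_0,x,y$, and tends to $0$ as $t\to\infty$.
\item[(c)] If $P$ is a shape, then $\mu_P(x\in S)\le C_0e^{-\alpha|x-y|}$ and
$\mu_P(y\notin S)\ge1/Z_d(q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lemma \ref{l:mono} applies with $P'=y+\Z_+^d$. In case (a) we have
$S_0\cap P'=\emptyset$, so we may compare with the stationary chain on $P'$.
Letting $t\to\infty$ in this comparison gives (c). In case (b) we have
$S_0\cap P'\subset y+[0,L)^d$. We then let $\e_L(t)$ be the distance from $\pi$ at
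time $t$ of the orthant chain started from $[0,L)^d$.
\end{proof}

\section{Proof of Theorem \ref{th:gap}}\label{s:gap}

In this section $d=3$ and
\[
\gamma=1-\frac{2\sqrt q}{1+q}=1-\frac1{\cosh\alpha}.
\]
We first study a dynamics that resamples one column at a time, and then return to
single flips. As a consequence we obtain the decay of correlations needed in
Section \ref{s:mix}.

\subsection{The column dynamics}
Given the other heights, $\ell(y)$ ranges over the interval with endpoints
\[
\underline\ell(y)=\max\{f(y),\ell(y+e_1),\ell(y+e_2)\},\qquad
\overline\ell(y)=\min\{g(y),\ell(y-e_1),\ell(y-e_2)\},
\]
with weights proportional to $q^{\ell(y)}$. Let $\cG$ be the generator of the
dynamics that resamples each height from this law at rate one.

Moves of this kind originate in the tower moves of \cite{LRS}. In the unbiased case
the conditional mean of the height is linear in the endpoints, a fact exploited in
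\cite{Wilson,CMST}. With a bias, the right observable is $q^{\ell(y)}$. Summing two
geometric series gives
\begin{equation}\label{e:key}
\mu_P\big(q^{\ell(y)}\,\big|\,\ell(z),\,z\ne y\big)
=\frac{q^{\underline\ell(y)}+q^{\overline\ell(y)+1}}{1+q}.
\end{equation}
We combine this identity with exponential weights in the horizontal directions, as
in \cite{GPR}.

\begin{Proposition}\label{p:col}
The spectral gap of $\cG$ is at least $\gamma$.
\end{Proposition}

\begin{proof}
The function $G(\ell)=-\sum_yq^{\ell(y)-\langle y\rangle/2}$ is strictly
increasing. By \eqref{e:key},
\[
\cG G(\ell)=-G(\ell)-\frac1{1+q}\sum_yq^{-\langle y\rangle/2}
\big(q^{\underline\ell(y)}+q^{\overline\ell(y)+1}\big).
\]
Let $\ell'$ be a configuration obtained from $\ell$ by raising the height at $y$ by
one, and put
\[
\Delta=G(\ell')-G(\ell)=(1-q)\,q^{\ell(y)-\langle y\rangle/2}.
\]
The only endpoints that can change are $\underline\ell(y-e_i)$ and
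$\overline\ell(y+e_i)$ for $i=1,2$. An endpoint that changes goes from $\ell(y)$ to
$\ell(y)+1$. In both cases this contributes exactly $\Delta\sqrt q/(1+q)$ to
$\cG G(\ell')-\cG G(\ell)$.

We claim that $\underline\ell(y-e_1)$ and $\overline\ell(y+e_2)$ cannot both change.
If the first changes, then
\[
f(y-e_1)\le\ell(y)<\ell'(y)\le g(y-e_1),
\]
so the cube $(y-e_1,\ell(y))$ is in $P$. If the second changes, then
$f(y+e_2)\le\ell(y)<g(y+e_2)$, so the cube $(y+e_2,\ell(y))$ is in $P$. If both
change, order-convexity thus gives $y^*:=y-e_1+e_2\in\Lambda$. But the first change
requires $\ell(y^*)\le\ell(y)$, and the second requires $\ell(y^*)\ge\ell(y)+1$.
This proves the claim.

The same argument applies with $e_1$ and $e_2$ exchanged. So at most two endpoints
change, and
\begin{equation}\label{e:contr}
\cG G(\ell')-\cG G(\ell)\le-\gamma\,\big(G(\ell')-G(\ell)\big).
\end{equation}
Adding one cube at a time extends \eqref{e:contr} to all pairs $\ell\le\ell'$.

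The law used to resample a column is stochastically increasing in both endpoints.
The column dynamics therefore has an order-preserving coupling. For the copies
started from the two extreme states, \eqref{e:contr} shows that the expected
difference of $G$ is $O(e^{-\gamma t})$. As $G$ is strictly increasing, the
probability that the copies differ is also $O(e^{-\gamma t})$. The analogue of
\eqref{e:coup} for $\cG$ concludes the proof.
\end{proof}

\subsection{Back to single flips}
Freeze all heights except $\ell(y)$. Under the flip dynamics, $\ell(y)$ then
performs a walk on an interval, with rates $p$ and $1-p$. If the interval has
$n\ge2$ points, the gap of this walk is
$1-2\sqrt{p(1-p)}\cos(\pi/n)\ge\gamma$. Write $\cE$ for the Dirichlet form of the
flip dynamics and $\var_y$ for the conditional variance in the column $y$. For
every function $F$, Proposition \ref{p:col} gives
\[
\cE(F)\ge\gamma\sum_y\mu_P(\var_yF)\ge\gamma^2\var_{\mu_P}(F).
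\]
This proves Theorem \ref{th:gap}.\qed

\subsection{Decay of correlations}

\begin{Lemma}\label{l:decay}
There is $\kappa=\kappa(\alpha)>0$ such that, for every shape $Q\subset\Z^3$ and
all $x,z\in Q$,
\begin{equation}\label{e:cov}
|\cov_{\mu_Q}(\one_{x\in S},\one_{z\in S})|\le Ce^{-\kappa|x-z|}.
\end{equation}
Moreover, if $Q'$ is an upper or a lower set of $Q$ and $x\in Q'$, then
\begin{equation}\label{e:ssm}
|\mu_{Q'}(x\in S)-\mu_Q(x\in S)|\le C\sum_{z\in Q\setminus Q'}e^{-\kappa|x-z|}.
\end{equation}
\end{Lemma}

\begin{proof}
Assume $x\ne z$, and put $r=|x-z|/3$ and $t=r/45$. Run the stationary dynamics for
time $t$ and condition on $S_0$. By \eqref{e:dyncov}, the conditional covariance of
$\one_{x\in S_t}$ and $\one_{z\in S_t}$ is at most $4e^{-r}$ in absolute value. By
Theorem \ref{th:gap}, the two conditional expectations have variance at most
$e^{-2\gamma^2t}$. This gives \eqref{e:cov}.

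One can pass from $Q$ to $Q'$ by deleting, one at a time, cubes that are minimal or
maximal in the current shape. Deleting a minimal cube $z$ amounts to conditioning
on $z\in S$. Deleting a maximal cube amounts to conditioning on $z\notin S$. By
\eqref{e:ext}, the conditioning event has probability at least $p$. So by
\eqref{e:cov} each deletion changes the probability of $x\in S$ by at most
$Ce^{-\kappa|x-z|}/p$.
\end{proof}

\section{Proof of Theorem \ref{th:mix}}\label{s:mix}

The upper bound on $\tmix$ and the lower bound on the gap both follow from the next
estimate and \eqref{e:coup}.

\begin{Proposition}\label{p:main}
For every admissible shape and all $t\ge0$,
\[
\bbP(S_t^+\ne S_t^-)\le CN^2e^{CH-ct}.
\]
\end{Proposition}

For $d=3$ we first prove a bound in which the diameter takes the place of $H$
(Section \ref{s:diam}), and then localize it (Section \ref{s:loc}). Lower sets of
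$\Z_+^d$ are treated by a separate argument in Section \ref{s:corner}. The lower
bound on $\tmix$ is proved in Section \ref{s:low}.

\subsection{A bound in terms of the diameter}\label{s:diam}
Let $d=3$, and put
\[
\lambda=\kappa/2,\qquad w(x)=e^{\lambda\langle x\rangle},\qquad
w(S)=\sum_{x\in S}w(x).
\]
A \emph{block} is a translate of $\{1,\dots,L\}^3$. For a block $\cB$ and a
configuration $S$, let $\mu^S_\cB$ be the measure $\mu_P$ conditioned to agree with
$S$ outside $\cB$. We denote a sample from it by $\tilde S$.

\begin{Lemma}\label{l:infl}
There is $C_1=C_1(\alpha)$, independent of $L$, with the following property. If $S$
and $S'=S\cup\{z\}$ are distinct configurations and $z\notin\cB$ is adjacent to
$\cB$, then
\[
\sum_{x\in\cB\cap P}w(x)\,\big|\mu_\cB^{S'}(x\in\tilde S)-\mu_\cB^S(x\in\tilde S)\big|
\le C_1w(z).
\]
\end{Lemma}

\begin{proof}
Suppose first that $z+e_i\in\cB$ for some $i$. Condition on the configuration
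outside $\cB\cup\{z\}$, and let $Q$ be the set of free cubes. No cube of $\cB$ lies
below $z$, so $z$ is a minimal cube of $Q$. For $x\in Q\cap\cB$ the difference of
the two probabilities equals
\[
\frac{\cov_{\mu_Q}(\one_{x\in\tilde S},\one_{z\in\tilde S})}
{\mu_Q(z\in\tilde S)\,\mu_Q(z\notin\tilde S)},
\]
and for the other $x$ it vanishes. The denominator is at least $p/Z_3(q)$ by
\eqref{e:ext} and Lemma \ref{l:orth}(c). Since $w(x)\le w(z)e^{\lambda|x-z|}$, the
claim follows from \eqref{e:cov}.

Suppose now that $z-e_i\in\cB$. No cube of $\cB$ lies above $z$. Consider a cube of
$\cB\cap P$ that lies below $z$ but not on the ray $\{z-ke_i:k\ge1\}$. It lies below
$z-e_j$ for some $j\ne i$, and $z-e_j\in S\setminus\cB$. Such a cube is therefore
forced under both boundary conditions. Hence the free set for $S'$ is obtained from
the free set for $S$ by deleting a lower set contained in the ray. By
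\eqref{e:ssm}, the difference of the two probabilities is at most
$C\sum_{k\ge1}e^{-\kappa|x-z+ke_i|}$. This bound also covers the deleted cubes if
$C\ge1$. The weighted sum is thus at most $C\sum_{k\ge1}w(z-ke_i)\le C_1w(z)$.
\end{proof}

We transfer this estimate to single flips by the method of Peres and Winkler. Their
censoring inequality \cite[Theorem 1.1]{PW} states the following. Start a monotone
spin system from its maximal configuration, and apply a fixed sequence of heat-bath
updates. Then omitting some of the updates makes the final law stochastically
larger. By symmetry, it makes the final law smaller when the system starts from its
minimal configuration.

\begin{Lemma}\label{l:diam}
There is $T=T(\alpha)$ such that, for every shape $P\subset\Z^3$ and every
$x\in P$,
\[
\bbP(x\in S_t^+\setminus S_t^-)\le2^{-\lfloor t/T\rfloor}Ne^{\lambda\diam P},
\]
where the diameter is taken in the $\ell^1$ norm.
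\end{Lemma}

\begin{proof}
Fix $L$ with $3(2+2C_1)/(L+1)\le1/4$. Define a \emph{step} as follows. Choose $v$
uniformly in $\{0,\dots,L\}^3$, and freeze all cubes $x$ such that
$x_i\equiv v_i$ modulo $L+1$ for some $i$. Then run the dynamics for time $T$.

The unfrozen cubes are grouped in mutually non-adjacent blocks. In each block we
see the flip dynamics on the set of free cubes. Up to translation, there are only
finitely many shapes contained in a block. We can therefore choose $T$ so that, at
the end of a step, the law in every block is within
$\frac1{16}L^{-3}e^{-3\lambda L}$ of the corresponding measure $\mu_\cB^S$.

Apply one step to $S$ and to $S'=S\cup\{z\}$. If $z$ is not frozen, the two chains
can differ only in the block of $z$, where they have the same equilibrium. The
expected difference of $w$ is then at most $w(z)/8$. The cube $z$ is frozen with
probability at most $3/(L+1)$. In that case the chains can differ only at $z$ and
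in at most two adjacent blocks. By Lemma \ref{l:infl}, the expected difference is
then at most $(2+2C_1)w(z)$. Altogether, it is at most $w(z)/2$.

Adding one cube at a time, we see that a step reduces $w(S')-w(S)$ in expectation
by a factor at least two, for all $S\subset S'$. A step also preserves the order,
so this estimate can be iterated.

Perform $\lfloor t/T\rfloor$ independent steps, and omit all remaining updates
before time $t$. The censoring inequality, applied conditionally on the ring times
and on the vectors $v$, gives
\[
\bbE w(S_t^+)-\bbE w(S_t^-)\le2^{-\lfloor t/T\rfloor}w(P).
\]
The left side is at least $w(x)\bbP(x\in S_t^+\setminus S_t^-)$, and
$w(P)\le Ne^{\lambda\diam P}w(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:main} for $d=3$}\label{s:loc}
Fix $x\in P$ and $r\ge0$. Let $U$ be the set of cubes of $P$ lying above some cube
of $P\cap B(x,r)$. This is an upper set of $P$. It contains $P\cap B(x,r)$ and has
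diameter at most $2(r+H)$. Lemma \ref{l:mono}, Lemma \ref{l:diam} on $U$, and
\eqref{e:ssm} give
\begin{align*}
\bbP(x\in S_t^+)&\le\mu_U(x\in S)+2^{-\lfloor t/T\rfloor}Ne^{2\lambda(r+H)}\\
&\le\mu_P(x\in S)+CNe^{-\kappa r}+2^{-\lfloor t/T\rfloor}Ne^{2\lambda(r+H)}.
\end{align*}
Using instead the lower set generated by $P\cap B(x,r)$, we obtain a lower bound
for $\bbP(x\in S_t^-)$ with the same error terms. It remains to take
$r=t\log2/(4\lambda T)$ and to sum over $x$.\qed

\subsection{Proof of Proposition \ref{p:main} for lower sets of $\Z_+^d$}\label{s:corner}
As in \cite{CMT}, the mechanism is that a protruding corner of bounded size is
emptied in bounded time. We express this as a drift inequality for
\[
W(S)=\sum_{x\in S}e^{\alpha|x|/2}.
\]
The inequality accounts for the rare failures directly, so no union bound over
space and time is needed.

\begin{Lemma}\label{l:drift}
There are $T>0$ and $b\ge1$, depending only on $\alpha$ and $d$, such that the
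orthant chain satisfies $\bbE_SW(S_T)\le\frac14W(S)+b$ for every finite lower set
$S$.
\end{Lemma}

\begin{proof}
For each $x\in\Z_+^d$ fix a decreasing lattice path
$x=y_0,y_1,\dots,y_{|x|}=0$, where $y_r=y_r(x)$. Let $R,L$ be positive integers. We
claim that, for $|x|>R$,
\begin{equation}\label{e:point}
\begin{split}
\bbP_S(x\in S_T)\le{}&\sum_{i=1}^d\one_{y_R+Le_i\in S}+\e_L(T)\one_{y_R\in S}\\
&+C_0\sum_{r=R}^{|x|}e^{-\alpha(r-1)}\one_{y_r\in S}+C_0e^{-\alpha|x|}.
\end{split}
\end{equation}
This is trivial if the first sum is non-zero, so assume that it vanishes. If
$y_R\in S$, apply Lemma \ref{l:orth}(b) with $y=y_R$. Otherwise, let $r>R$ be the
first index with $y_r\in S$, and apply Lemma \ref{l:orth}(a) with $y=y_{r-1}$. If
there is no such index, apply it with $y=0$.

Multiply \eqref{e:point} by $e^{\alpha|x|/2}$ and sum over $x$. For $|x|\le R$,
bound the probability by one. A given cube equals $y_r(x)$ for at most $(r+1)^d$
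values of $x$. Moreover, $|y_r|=|x|-r$ and $|y_R+Le_i|=|x|-R+L$. We obtain
$\bbE_SW(S_T)\le\vartheta W(S)+b$, with $b=b(R)<\infty$ and
\[
\vartheta=(R+1)^de^{\alpha R/2}\big(de^{-\alpha L/2}+\e_L(T)\big)
+C_0e^\alpha\sum_{r\ge R}(r+1)^de^{-\alpha r/2}.
\]
Choosing first $R$, then $L$, and then $T$ large makes $\vartheta\le1/4$.
\end{proof}

Only finitely many states satisfy $W\le4b$. Hence there is $\delta>0$ such that
$\bbP_S(S_T=\emptyset)\ge\delta$ for all of them. Put $K=2b/\delta$ and $V=W+K$.
Lemma \ref{l:drift} gives
\[
\bbE_S\big[V(S_T);\,S_T\ne\emptyset\big]\le
\begin{cases}
W(S)/4+(1-\delta/2)K&\text{if }W(S)\le4b,\\
W(S)/2+K&\text{if }W(S)>4b.
\end{cases}
\]
In both cases the right side is at most $(1-c)V(S)$. By iteration, the orthant
chain started from $S$ avoids $\emptyset$ up to time $t$ with probability at most
$CV(S)e^{-ct}$.

Now let $P$ be a finite lower set of $\Z_+^d$. By Lemma \ref{l:mono}, the orthant
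chain started from $P$ contains $S_t^+$ at all times. Once it has visited
$\emptyset$, the chains $S^+$ and $S^-$ coincide. Since $V(P)\le CNe^{\alpha H/2}$,
the proof of Proposition \ref{p:main} is complete.\qed

\subsection{The lower bound}\label{s:low}
The following arguments apply to any shape.

First, $P$ contains two cubes $y$ and $y+ne_i$ with $n\ge(H-1)/d$. Put
$x=y+\lfloor n/2\rfloor e_i$, and use the columns in direction $e_i$. Removing $x$
from the full configuration takes more than $n/2$ rings of one clock. Therefore
$\bbP(x\in S^+_{n/8})\ge3/4$. If $H$ is large, Lemma \ref{l:orth}(c) gives
$\mu_P(x\in S)\le1/4$, and so $\tmix\ge n/8$.

The logarithmic term is of the type found in \cite{HS}. Let $t=\frac14\log N$. A
cube whose clock has not rung belongs to $S_t^+\setminus S_t^-$, so
\[
\bbE|S_t^+|-\bbE|S_t^-|\ge N^{3/4}.
\]
By \eqref{e:dyncov} with $r=15d\log N$, both volumes have variance at most
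$CN(\log N)^d$. Chebyshev's inequality shows that the distance between the laws of
$S_t^+$ and $S_t^-$ tends to one as $N\to\infty$. Hence $\tmix\ge\frac14\log N$ for
large $N$.

Finally, the full configuration has equilibrium probability at most $1/2$. Thus
$D(t)\ge e^{-Nt}-1/2$ and $\tmix\ge1/(3N)$, which handles bounded $N$. The three
bounds together complete the proof of Theorem \ref{th:mix}.\qed

\section{Proof of Theorem \ref{th:cut}}\label{s:cut}

We first show that a configuration close to the floor relaxes quickly. We then use
concentration to locate the time at which the surface arrives close to the floor.

\begin{Lemma}\label{l:last}
Let $P$ be admissible, with $N\ge2$, and let $k\ge\log N$. If all cubes of $S$ have
rank at most $k$, then $\|\bbP_S(S_t\in\cdot)-\mu_P\|\le C/N$ for all $t\ge Ck$.
\end{Lemma}

\begin{proof}
We may assume $k\le N$. Put $j=\lceil3\alpha^{-1}\log N\rceil$ and
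$P'=\{x\in P:\rho(x)\le k+j\}$. This is an admissible lower set of $P$, and its
chains have at most $Ck$ cubes. By Proposition \ref{p:main}, there is $t\le Ck$
such that the dynamics on $P'$ is within $1/N$ of $\mu_{P'}$ at time $t$. By Lemma
\ref{l:orth}(c),
\[
\|\mu_P-\mu_{P'}\|=\mu_P(S\not\subset P')\le C_0Ne^{-\alpha j}\le C/N .
\]

The dynamics on $P$ and on $P'$, both started from $S$, agree until a cube
$z\notin P'$ is added. Such a cube has a lower neighbor $x\in P$ with
$\rho(x)>k+j-1$, and $x$ must be present when $z$ is added. The cube $x$ lies above
a cube $y\in P$ with $|x-y|=j-1$ and $\rho(y)>k$. Since $y\notin S$, Lemma
\ref{l:orth}(a) gives $\bbP_S(x\in S_s)\le CN^{-3}$ for all $s$. The two dynamics
thus separate before time $t$ with probability at most $CtN^{-2}\le C/N$. This
proves the bound at time $t$, and the distance to equilibrium is non-increasing in
time.
\end{proof}

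Consider the columns $\cC$ of $P$ in all $d$ directions. There are at most $dN$ of
them. Put $X_\cC(S)=|S\cap\cC|$. Lemma \ref{l:orth}(c) gives
\begin{equation}\label{e:eqcol}
\mu_P(X_\cC>u)\le Ce^{-\alpha u}.
\end{equation}
If $x\in S$ and $y\le x$ is a cube of $P$, then $S$ contains the whole box between
$y$ and $x$. Hence
\begin{equation}\label{e:rank}
\max_{x\in S}\rho(x)\le d\max_\cC X_\cC(S).
\end{equation}

By Proposition \ref{p:main}, there is $t_1\le C(H+\log N)$ with $D(t_1)\le1/N$. We
apply Lemma \ref{l:conc}, in the direction of $\cC$, with $n$ a large constant
multiple of $N$. It provides $\Delta=C\sqrt{H+\log N}\,\log N\ge\log N$ such that
\begin{equation}\label{e:conccol}
\bbP\big(|X_\cC(S_t^+)-\bbE X_\cC(S_t^+)|>\Delta\big)\le N^{-2}
\qquad\text{for all $\cC$ and all $t\le t_1$}.
\end{equation}
Define
\[
\phi(t)=\max_\cC\bbE X_\cC(S_t^+),\qquad
t_*=\inf\{t\ge0:\phi(t)\le2\Delta\}.
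\]
The function $\phi$ is continuous. By \eqref{e:eqcol} we have $\phi(t_1)\le C$, so
$t_*\le t_1$ for large $N$.

If $t<t_*$, then by \eqref{e:conccol} some column satisfies
$\bbP(X_\cC(S_t^+)>\Delta)\ge1-N^{-2}$. Comparing with \eqref{e:eqcol}, we get
$D(t)>1-\e$ for large $N$. Thus $\tmix(1-\e)\ge t_*$.

At time $t_*$, with probability at least $1-d/N$, all columns satisfy
$X_\cC(S^+_{t_*})\le3\Delta$. By monotonicity, the same holds from any initial
state. On this event all ranks are at most $3d\Delta$, by \eqref{e:rank}. The
Markov property and Lemma \ref{l:last} give $D(t_*+C\Delta)\le C/N$. Hence
$\tmix(\e)\le t_*+C\Delta$ for large $N$. The assertion about cutoff follows
because $\tmix\ge cH$.\qed

\section{Proof of Theorem \ref{th:lim}}\label{s:lim}

By Theorems \ref{th:mix} and \ref{th:cut}, it remains to show that $\tmix/M$
converges. The idea is to compare boxes of two unrelated sizes through their
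rescaled mean heights. We first control the motion of planes. We then use the
doubling of variables of Crandall and Lions \cite{CL}, with a shift at the boundary
in the spirit of \cite{So}. For earlier uses of viscosity methods in growth models,
see \cite{Rez}.

\subsection{Comparison with planes}
Let $\theta\in[0,\infty)^m$ and $I\subset\{1,\dots,m\}$. Denote by
$\ell^{\theta,I}$ the height process on
\[
\Lambda_I=\{y\in\Z^m:y_i\ge0\text{ for all }i\in I\},
\]
with $f=-\infty$ and $g=+\infty$, started from $\lfloor-\theta\cdot y\rfloor$. Write
$\ell^\theta=\ell^{\theta,\emptyset}$. The set $I$ lists the side walls that are
present. The constants in this subsection do not depend on $\theta$ or $I$.

\begin{Lemma}\label{l:restart}
Let $\ell$ be a height process on $\Lambda$, let $n$ be large enough in terms of
$d$, and let $t,s\in[0,n]$, $y\in\Lambda$ and $b\in\R$. Put $r=15ds+\sqrt n$.
\begin{enumerate}
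\item[(a)] Suppose that $\Lambda\subset\Lambda_I$, and that every
$z\in\Lambda\cap B(y,r)$ satisfies the following: $z-e_i\in\Lambda$ whenever
$z-e_i\in\Lambda_I$, and
\[
\bbE\ell_t(z)\le b-\theta\cdot z,\qquad f(z)\le b-\theta\cdot z-r .
\]
Then $\bbE\ell_{t+s}(y)\le b+\bbE\ell_s^{\theta,I}(y)+Cn^{2/3}$.
\item[(b)] Suppose that every $z\in\Lambda\cap B(y,r)$ satisfies $z+e_i\in\Lambda$
for all $i$, and
\[
\bbE\ell_t(z)\ge b-\theta\cdot z,\qquad g(z)\ge b-\theta\cdot z+r .
\]
Then $\bbE\ell_{t+s}(y)\ge b+\bbE\ell_s^\theta(y)-Cn^{2/3}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (a). The proof of (b) is the same with the inequalities reversed. Let
$\ell'=\ell^{\theta,I}+\lceil b+n^{2/3}\rceil+1$, driven by the clocks and coins
from time $t$ onwards. Outside an event of probability $Cn^{-3}$, the following
three statements hold.
\begin{itemize}
\item We have $\ell_t\le\ell'_0$ on $\Lambda\cap B(y,r)$, by Lemma \ref{l:conc}.
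\item No column in $B(y,r)$ rings more than $r$ times during $[t,t+s]$.
\item Deleting the columns outside $B(y,r)$ at time $t$ changes neither
$\ell_{t+s}(y)$ nor $\ell'_s(y)$, by \eqref{e:speed}.
\end{itemize}
On the good event, $\ell'$ stays above $f$ after the deletion. Every neighbor that
appears in the minimum in \eqref{e:rule} for $\ell'$ also appears for $\ell$. Every
neighbor that appears in the maximum for $\ell$ also appears for $\ell'$. The
updates therefore preserve the order, and $\ell_{t+s}(y)\le\ell'_s(y)$.

Since $\bbE\ell_t(y)\le\ell'_0(y)$, the positive part of
$\ell_{t+s}(y)-\ell'_s(y)$ has $L^2$ norm at most $Cn$. The exceptional event thus
contributes at most $C$ to its expectation.
\end{proof}

The next lemma says that planes have an approximate speed, and that side walls do
not slow down planes that are steep in the corresponding directions.

\begin{Lemma}\label{l:plane}
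For every $\eta>0$ there are $s\ge1$ and a function $v:[0,\infty)^m\to\R$ with the
following property. If $t\in\{s,2s,4s,\dots\}$ and $\theta_i\ge s^2$ for all
$i\in I$, then
\begin{align*}
\bbE\ell_t^{\theta,I}(y)&\le-\theta\cdot y-t\,(v(\theta)-\eta)
&&\text{for }y\in\Lambda_I,\\
\bbE\ell_t^\theta(y)&\ge-\theta\cdot y-t\,(v(\theta)+\eta)
&&\text{for }y\in\Z^m.
\end{align*}
\end{Lemma}

\begin{proof}
Let $s$ be large, and define $v(\theta)=-\bbE\ell_s^\theta(0)/s$. By translation
invariance and monotonicity,
\[
|\bbE\ell_s^\theta(y)+\theta\cdot y+sv(\theta)|\le1\qquad\text{for all }y .
\]
Neighboring columns in a direction $i\in I$ start with heights that differ by at
least $s^2-1$. Suppose that no column of $B(y,15ds)$ rings more than $s^2/3$ times
before time $s$. Then such neighbors never block each other inside this ball, and
the walls have no effect there. By \eqref{e:speed} and the Poisson tail bound, we
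get $|\bbE\ell_s^{\theta,I}(y)-\bbE\ell_s^\theta(y)|\le1$ for large $s$.

Put $F(t)=\sup_{y\in\Lambda_I}\big(\bbE\ell_t^{\theta,I}(y)+\theta\cdot y\big)$. We
have shown that $F(s)\le-sv(\theta)+2$. Lemma \ref{l:restart}(a), with both times
and $n$ equal to $t$ and with $b=F(t)$, gives $F(2t)\le2F(t)+Ct^{2/3}$. Summing
over dyadic scales,
\[
F(2^js)/(2^js)\le-v(\theta)+Cs^{-1/3}\qquad\text{for all }j\ge0 .
\]
This is the first inequality if $s$ is large. The second follows in the same way
from Lemma \ref{l:restart}(b), with the infimum in place of the supremum.
\end{proof}

\subsection{Comparison of two boxes}
For the dynamics on $P(M,a)$, let
\[
L_i(M,a,t)=M^{-1}\,\bbE\,|S^+_{Mt}\cap\Z e_i|
\]
be the rescaled mean length of the $i$-th axis.

\begin{Proposition}\label{p:two}
Let $\zeta>0$ and $a'=(1+\zeta)a$. For all $i$ and all $t\ge0$,
\[
\limsup_{M\to\infty}L_i(M,a,t)\le\liminf_{M'\to\infty}L_i(M',a',t).
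\]
\end{Proposition}

\begin{proof}
By permuting the coordinates we may take $i=d$. Let $\ell$ be the height process on
$P(M,a)$ started from the full configuration. Put
\[
u(y,t)=M^{-1}\bbE\ell_{Mt}(My),\qquad y\in M^{-1}\Lambda .
\]
Define $u'(z,t')$ in the same way from $P(M',a')$. Fix $t_1\ge1$ and $\eta>0$, and
put $\sigma=\frac14\zeta\min_ia_i$. Take $s$ and $v$ from Lemma \ref{l:plane}, with
$\eta/4$ in place of $\eta$. For small $\e,\beta>0$, define
\[
\Phi(x)=K\sum_{i=1}^m(\e-x_i)_+^2,\qquad K=\frac\eta{m\e^2},
\]
so that $\Phi(0)=\eta$. We choose $\e$ and $\beta$ so small that
\begin{equation}\label{e:choice}
K\e\ge s^2,\qquad (a_d+1)/K\le\sigma^2,\qquad (a_d+1)\beta\le\sigma^2 .
\end{equation}
For $y,z$ in the respective grids and $t,t'\in[0,t_1]$, consider
\[
\Psi(y,t,z,t')=u(y,t)-u'(z,t')-\Phi(y-z)-(t-t')^2/\beta-\eta t .
\]
We claim that $\max\Psi<\eta$ whenever $M$ and $M'$ are both large. Taking $y=z=0$
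and $t=t'$ then gives $u(0,t)\le u'(0,t)+(2+t_1)\eta$, which proves the
proposition. In the rest of the proof, constants may depend on all the parameters
fixed so far. They do not depend on $M$, on $M'$, or on the parameter $\delta$
below.

Suppose that the maximum is at least $\eta$ and is attained at
$(y^0,t_0,z^0,t'_0)$. We have $0\le u\le a_d+1/M$ and
$u'(z,t')\ge\max(0,a'_d-t')$. For $M\ge\max(1,1/\sigma)$, it follows that
\begin{equation}\label{e:room}
u(y^0,t_0)\ge\eta,\qquad u'(z^0,t_0')\le a_d'-3\sigma,\qquad t_0'\ge3\sigma .
\end{equation}
Each penalty term is at most $a_d+1$ at the maximum. By \eqref{e:choice}, this
gives $z^0_i\le y^0_i+\sigma$ and $|t_0-t_0'|\le\sigma$. Therefore
\begin{equation}\label{e:room2}
z_i^0\le a_i'-3\sigma\quad\text{for }i\le m,\qquad t_0\ge2\sigma .
\end{equation}
Set
\[
\theta=-\nabla\Phi(y^0-z^0),\qquad\omega=2(t_0-t_0')/\beta .
\]
Both quantities are bounded by a constant, and
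$\theta_i=2K(\e-y_i^0+z_i^0)_+\ge0$.

Let $\delta>0$ be small. For large $M$ and $M'$ we can choose
$\delta_1,\delta_2\in[\delta/2,\delta]$ such that $M\delta_1$ and $M'\delta_2$
belong to $\{s,2s,4s,\dots\}$.

We first vary $(y,t)$. The gradient of $\Phi$ is Lipschitz, so maximality gives,
for $|y-y^0|\le16d\delta_1$,
\begin{equation}\label{e:up}
u(y,t_0-\delta_1)\le u(y^0,t_0)-\theta\cdot(y-y^0)-(\omega+\eta)\delta_1+C\delta_1^2 .
\end{equation}
We apply Lemma \ref{l:restart}(a) at the column $My^0$, from time
$M(t_0-\delta_1)$ to time $Mt_0$. We take $n=Mt_1$ and
\[
I=\{i:y_i^0\le16d\delta_1\}.
\]
For large $M$, the radius in that lemma satisfies $r+1\le16dM\delta_1$, so the
condition on $\Lambda$ holds. By \eqref{e:room}, the right side of \eqref{e:up} is
at least $\eta-C\delta$. So the condition on the floor $f=0$ holds for small
$\delta$. If $16d\delta\le\e/2$, then every $i\in I$ satisfies
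$\theta_i\ge K\e\ge s^2$, and Lemma \ref{l:plane} applies. The two lemmas yield
\[
0\le-(\omega+\eta)\delta_1+C\delta_1^2-\delta_1\big(v(\theta)-\eta/4\big)+CM^{-1/3},
\]
that is,
\begin{equation}\label{e:sub}
\omega+v(\theta)\le-\tfrac34\eta+C\delta+C\delta^{-1}M^{-1/3}.
\end{equation}

We next vary $(z,t')$. For $|z-z^0|\le16d\delta_2$, maximality gives
\[
u'(z,t_0'-\delta_2)\ge u'(z^0,t_0')-\theta\cdot(z-z^0)-\omega\delta_2-C\delta_2^2 .
\]
By \eqref{e:room} and \eqref{e:room2}, the conditions of Lemma
\ref{l:restart}(b) on the ceiling and on the set of columns hold at $M'z^0$, for
small $\delta$ and large $M'$. That lemma, with $n=M't_1$, and Lemma \ref{l:plane}
give
\begin{equation}\label{e:super}
\omega+v(\theta)\ge-\tfrac14\eta-C\delta-C\delta^{-1}(M')^{-1/3}.
\end{equation}
If $\delta$ is chosen small and then $M,M'$ are large, \eqref{e:sub} and
\eqref{e:super} contradict each other. This proves the claim.
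\end{proof}

\subsection{Conclusion}
Let $\tau=\liminf_{M\to\infty}\tmix/M$ for the boxes $P(M,a)$. By Theorem
\ref{th:mix}, $\tau\in(0,\infty)$. Fix $\zeta>0$ and $t>(1+\zeta)\tau$, and put
$a'=(1+\zeta)a$.

Since $P(M',a')=P((1+\zeta)M',a)$, there is a sequence $M'\to\infty$ along which
the mixing time of $P(M',a')$ is $((1+\zeta)\tau+o(1))M'$. By Theorem
\ref{th:cut}, the distance to equilibrium at time $M't$ tends to zero along this
sequence. By \eqref{e:eqcol}, so does $L_i(M',a',t)$ for each $i$. Proposition
\ref{p:two} now gives $L_i(M,a,t)\to0$ as $M\to\infty$.

In a box, the rank of a cube of $S$ is at most $\sum_i|S\cap\Z e_i|$. Hence, with
probability tending to one, all cubes present at time $Mt$ have rank at most
$\zeta M$. By monotonicity this holds uniformly in the initial state. Lemma
\ref{l:last} yields $D(Mt+C\zeta M)\to0$. Letting $\zeta\to0$ and $t\to\tau$, we
obtain $\limsup\tmix(\e)/M\le\tau$ for every $\e\in(0,1)$. In particular
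$\tmix/M\to\tau$, and Theorem \ref{th:cut} extends this limit to all $\e$.\qed

\section{Proof of Theorem \ref{th:slow}}\label{s:slow}

We encode an ordered Ising model in a shape with two levels. Let
$n=\lfloor d/4\rfloor$. The boundary of an $M\times M$ square is a cycle of length
$4M$. Taking a product of $n$ such cycles realizes the torus
$\mathbb T=(\Z/4M\Z)^n$ as a subgraph of $\Z^{2n}$. To a vertex $v$ of this
subgraph we associate the cube
\[
x_v=(v_1,-v_1,\dots,v_{2n},-v_{2n})\in\Z^{4n}\subset\Z^d .
\]
To an edge $\{v,v+e_i\}$ we associate the cube $x_v+e_{2i-1}=x_{v+e_i}+e_{2i}$.

Let $P_M$ consist of all these cubes. It is order-convex, because
$\langle x\rangle\in\{0,1\}$ for all $x\in P_M$. It has $H=2$ and diameter $O(M)$.
Each edge cube lies above exactly two cubes of $P_M$, namely those of its
endpoints.

Put $\chi_v=\one_{x_v\in S}$. After summing out the edge cubes, the law of $\chi$
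is proportional to
\[
q^{\sum_v\chi_v}(1+q)^{\sum_{\{u,v\}}\chi_u\chi_v},
\]
where the second sum is over the edges of $\mathbb T$. Choose $q\in(0,1)$ such that
$q(1+q)^n=1$. Then the spins $s_v=2\chi_v-1$ follow the Ising measure on
$\mathbb T$ with zero external field and inverse temperature
\[
\beta=\tfrac14\log(1+q)=\alpha/(2n).
\]

Let $F=\sum_vs_v$. For $n\ge3$, the infrared bound of Fr\"ohlich, Simon and Spencer
\cite{FSS} gives
\[
\liminf_{M\to\infty}\frac{\mu_{P_M}(F^2)}{|\mathbb T|^2}\ge1-\frac{G_n}{2n\beta},
\qquad
G_n=\int_{[-\pi,\pi]^n}\frac{(2\pi)^{-n}\,dk}{\frac1n\sum_j(1-\cos k_j)} .
\]
Averaging over triples of coordinates and using Jensen's inequality, we get
$G_n\le G_3<\infty$. On the other hand, $q\to0$ as $n\to\infty$, so
$2n\beta=\alpha>G_3$ for large $n$.

Since $F$ has mean zero, it follows that $\var(F)\ge c|\mathbb T|^2$ for large $M$.
A flip changes $F$ by at most two, and only flips of vertex cubes change it. Hence
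$\cE(F)\le2|\mathbb T|$, and $\gap\le C/|\mathbb T|\le CM^{-n}$. Finally,
$\tmix\ge1/\gap$ by \eqref{e:coup}.\qed

\end{document}
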